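\documentclass[12pt,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}
\title[Eta remainder]{Reeb recurrence and the eta invariant:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Savale's estimate for the remainder in the
semiclassical limit of the eta invariant on a contact manifold. It uses
neither normal forms nor pseudodifferential operators, applies to every
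Riemannian metric, and yields the optimal constant. Two examples show that
the original statement needs two corrections, which we make.
\end{abstract}
\maketitle

\section{Introduction}

The eta invariant \cite{APS} measures the asymmetry of the spectrum of a Dirac
operator. Its growth under twisting by a large multiple of a contact form
became of interest through Taubes's proof of the Weinstein conjecture
\cite{Ta}. After work of Tsai \cite{Ts}, Savale found its order and its
leading term \cite{S1,S2,S3}. In \cite[Thm.~1]{S4} he bounded the remainder by
the volume of a recurrence set of the Reeb flow. This article gives a direct
proof of that bound.

The setting is as follows. Let $(X,g)$ be a closed Riemannian spin manifold of
dimension $n=2m+1$. Let $a$ be a contact form with $a\wedge(da)^m>0$, Reeb
field $R$ and Reeb flow $\Phi_t$. Given a Hermitian line bundle $L$ with a
unitary connection $A_0$, consider
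\[
D_h=hD_{A_0}+ic(a):C^\infty(X;S\otimes L)\to C^\infty(X;S\otimes L),
\qquad h\in(0,1].
\]
Define $\J$ by $da(\cdot,\cdot)=g(\cdot,\J\cdot)$. On $R^\perp$ put
$|\J|=\sqrt{-\J^2}$ and $(\nabla\J)^0v=(\nabla_v\J)R$. The remainder
$\Rem(h)$ is defined by
\[
h^m\eta(D_h)=\eta_0+\Rem(h),\qquad
\eta_0=-\frac12\frac1{(2\pi)^{m+1}m!}
\int_X\tr\left[|\J|^{-1}(\nabla\J)^0\right]a\wedge(da)^m .
\]
Let $T_0$ be the least period of $R$ (any positive number if there is no
closed orbit). Set
\[
S_{T,\varepsilon}=\left\{x: d(\Phi_tx,x)\le\varepsilon
\text{ for some }t\in[\tfrac12T_0,T]\right\},
\]
and let $S^e_{T,\varepsilon}$ be its closed $\varepsilon$-neighborhood. The
growth of the flow is measured by
\[
M_1(t)=\sup_{0\le s\le t}\|d\Phi_s\|_\infty,\qquad
M_2(t)=\sup_{0\le s\le t}\|\nabla d\Phi_s\|_\infty,
\]
and by $\Lambda_{\max}=\limsup_{t\to\infty}t^{-1}\ln\|d\Phi_t\|_\infty$. For
$\ell>0$ the Ehrenfest time $T^\ell_E(h)$ is $\infty$ if $M_1$ is bounded, and
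$|\ln h|/(\Lambda_{\max}+\ell)$ otherwise.

\begin{thm}\label{thm:main}
Let $g$ be any metric. Fix $c,\ell>0$ and $\delta\in[0,\frac12)$, and let
$\varepsilon=ch^\delta$ and $0<T\le(\frac12-\delta)T_E^\ell(h)$.
\begin{enumerate}
\item[(i)] If the Ehrenfest time is finite then, uniformly in $T$ as $h\to0$,
\begin{equation}\label{eq:main}
|\Rem(h)|\le\frac VT+O\left(T^{-2}+\vol S_{T,\varepsilon}\right),\qquad
V=\frac1{(2\pi)^mm!}\int_Xa\wedge(da)^m .
\end{equation}
\item[(ii)] If it is infinite, fix
$0<\delta'<\min\{1-2\delta,\frac{1-\delta}2\}$. Then \eqref{eq:main} holds for
$T\le h^{-\delta'}$, and it holds for all $T$ with $O(h^{\delta'})$ added.
\end{enumerate}
\end{thm}

In \cite{S4} the metric is \emph{strongly suitable}, meaning that $\J$ has
constant spectrum, and the larger set $S^e_{T,\varepsilon}$ is used.
Theorem~\ref{thm:main} is stronger in both respects. It differs from the
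statement printed there in two further ways, and in each the printed statement
is false.

First, the coefficient of $T^{-1}$ is printed as $\det|\J|/(4\pi)^{n/2}$.
Scaling the metric makes this arbitrarily small without changing $\Rem(h)$.
Proposition~\ref{prop:sharp} gives an example in which no coefficient smaller
than $V$ is admissible.

Second, the term $O(h^{\delta'})$ in (ii) is not printed. The argument in
\cite[\S4]{S4} produces an error $O(h^{1/2-\delta})$ that is omitted from its
conclusion. Our term is smaller, since for $\delta>0$ one can take
$\delta'>\frac12-\delta$. (For $\delta=0$ it is absorbed by
$\vol S^e_{T,\varepsilon}$, as this set contains a ball of radius $c$ for
large $T$.) Proposition~\ref{prop:floor} shows that an extra term is necessary
when $m\ge5$. We do not know whether it is when $m\le4$.

We deduce Theorem~\ref{thm:main} from an estimate in which each point has its
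own return time. For $\kappa\in(0,\frac12)$ put
\begin{align*}
\varepsilon_h(t)&=\sqrt{h(1+t)}\,M_1(t)+h(1+t)M_2(t),\\
\tau_h(x)&=\inf\left\{t\ge\tfrac12T_0:
d(\Phi_tx,x)\le h^{-\kappa}\varepsilon_h(t)\right\}.
\end{align*}
A conformal change of metric leaves $\Rem(h)$ unchanged
(Section~\ref{sec:spec}), so we may normalize the length of $R$.

\begin{thm}\label{thm:return}
Suppose $|R|=1$. For each $\kappa\in(0,\frac12)$,
\[
|\Rem(h)|\le\frac1{(2\pi)^mm!}\int_X\tau_h^{-1}\,a\wedge(da)^m
+O\left(\int_X\tau_h^{-2}\,dx+h^{1-\kappa}\right).
\]
\end{thm}

The rates in all three applications of \cite{S4} survive the corrections. The
hypotheses in (b) and (c) below are of the kind obtained in \cite[\S5]{S4} for
Anosov flows and for lens spaces with irrationality exponent $\nu$.

\begin{cor}\label{cor}
\textup{(a)} If the closed orbits have measure zero, then $\Rem(h)=o(1)$.

\textup{(b)} If $\vol S_{T,\varepsilon}=O(\varepsilon e^{CT})$ for some $C$,
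then $\Rem(h)=O(|\ln h|^{-1})$.

\textup{(c)} If $M_1,M_2$ are bounded and
$\vol S_{T,\varepsilon}=O(\varepsilon^2T^{2\nu-2})$ with $\nu>1$, then
$\Rem(h)=O(h^{\frac1{2\nu-1}-\epsilon})$ for every $\epsilon>0$.
\end{cor}

The only earlier proof we know is that of \cite{S4}. It rests on the Birkhoff
normal form and Koszul complexes of \cite{S2}, the trapping functions and
almost diagonalization of \cite{S3}, an exotic symbol calculus and a microlocal
trace expansion. We replace these by one observation. A spinor of low energy
lies, up to $O(\sqrt h)$, in a line subbundle on which the Dirac current points
along $R$. Its mass therefore follows the Reeb flow, and the low energy wave
kernel at $(x,x)$ is negligible until the orbit of $x$ returns. The spectral
measure at $x$ is positive, so the Tauberian argument can be run at each point
separately. No result of \cite{S1,S2,S3,S4} is used.

Several ideas are borrowed. The concentration on a line subbundle is familiar
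in dimension three from \cite{Ta} and \cite[\S2]{Ts}, and the coercivity behind
it is the usual spectral gap argument \cite{MM}. Commutator estimates with
nested cutoffs are standard in the propagation of singularities. The correction
we add to the cutoffs is the classical passage to the guiding centre; compare
\cite{HKRV}. The rescaling in Section~\ref{sec:local} is the method of local
index theory \cite{MM}, applied to this operator in \cite{S1,S2}. The splitting
of the eta integral, and the value of $\eta_0$ for strongly suitable metrics,
are due to Savale \cite{S3,S4}. The Tauberian step is the Beurling--Vaaler form
of Esseen's smoothing inequality \cite{V}.

Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:local}
treats the local trace and computes $\eta_0$. Section~\ref{sec:eta} proves the
propagation estimate and the two theorems. Section~\ref{sec:ex} contains the
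examples and the proof of the corollary.

\section{Preliminaries}\label{sec:prelim}

Write $D=h^{-1}D_h=c\circ\nabla$, where $\nabla$ is the connection on
$S\otimes L$ given by $A_0+ih^{-1}a$. Then $\eta(D)=\eta(D_h)$. All estimates
are uniform in the point $x\in X$.

\subsection{Clifford multiplication}
At each point choose an orthonormal frame with $e_0=R/|R|$ and
$da=\sum_{j=1}^m\mu_j\,e^{2j-1}\wedge e^{2j}$, $\mu_j>0$. Put $c_j=c(e_j)$. As
in \cite{S2}, our convention is $c_j^2=-1$ and $c_0c_1\cdots c_{2m}=i^{m+1}$.
(The other irreducible representation replaces $D$ by $-D$.) The
$\sigma_j=-ic_{2j-1}c_{2j}$ are commuting self-adjoint involutions, and
\[
\gamma:=-ic_0=\sigma_1\cdots\sigma_m,\qquad
\Omega:=ic(da)=-\sum\mu_j\sigma_j .
\]
The lowest eigenvalue of $\Omega$ is $-\mu$, where $\mu=\sum\mu_j$. It is
simple, with eigenline $\{\sigma_1=\dots=\sigma_m=1\}$. The projection $\Pi$
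onto this line is therefore smooth. With $\Pi^\perp=1-\Pi$ we have
\begin{equation}\label{eq:Pi}
1-\gamma=\Pi^\perp(1-\gamma)\Pi^\perp,\qquad
\Pi c_0\Pi=i\Pi,\qquad \Pi c_j\Pi=0\quad(j\ge1).
\end{equation}

Set $\beta_j=\sum_{i=2j-1,2j}(\nabla_{e_i}da)(e_i,R)$ and $R^\flat=g(R,\cdot)$.
Differentiating $da(\cdot,R)=0$ gives
\begin{equation}\label{eq:beta}
\tr\left[|\J|^{-1}(\nabla\J)^0\right]=\sum_j\frac{\beta_j}{\mu_j}
=-\sum_jdR^\flat(e_{2j-1},e_{2j}).
\end{equation}

\subsection{Spectral invariants}\label{sec:spec}
Let $\M_x$ be the positive measure on $\RR_\lambda$ given by
$\M_x(f)=\tr f(D)(x,x)$. Bismut and Freed \cite[\S2]{BF} proved that, for a
fixed twisted Dirac operator in odd dimension,
\begin{equation}\label{eq:BF}
\M_x(\lambda e^{-t\lambda^2})=O(t^{1/2})\qquad\text{as }t\to0 .
\end{equation}
Hence the local eta function $\eta_x(z)=\M_x(\sgn\lambda\,|\lambda|^{-z})$
continues holomorphically to $z=0$, and
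\[
\eta(D)=\int_X\eta_x\,dx,\qquad
\eta_x:=\eta_x(0)=\int_0^\infty\M_x(\lambda e^{-t\lambda^2})\frac{dt}{\sqrt{\pi t}} .
\]

We recall why $\eta(D)$ is conformally invariant (cf.\ \cite[II]{APS}). The
Dirac operator of $e^{2s\varphi}g$ is unitarily equivalent to
$e^{-s\varphi/2}De^{-s\varphi/2}$. Its kernel has constant dimension, and the
$s$-derivative of its eta function is $z\int\varphi\,\eta_x(z)\,dx$, which
vanishes at $z=0$. The last expression in \eqref{eq:beta} is also conformally
invariant, because $R^\flat(e_j)=0$ for $j\ge1$. So $\Rem(h)$ is conformally
invariant. \emph{From now on we assume $|R|=1$.} Then
\begin{equation}\label{eq:rho}
\frac{a\wedge(da)^m}{(2\pi)^{m+1}m!}=\rho\,dx,\qquad
\rho:=\frac{\mu_1\cdots\mu_m}{(2\pi)^{m+1}} .
\end{equation}

We need two crude bounds. The elliptic estimate
$\|\psi\|_{H^j}\le Ch^{-j}(\|D^j\psi\|+\|\psi\|)$ and Sobolev's inequality give
\begin{equation}\label{eq:crude}
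\M_x([-\Lambda,\Lambda])=O\left((h^{-1}+\Lambda)^C\right).
\end{equation}
Next, fix $f\in\Sch(\RR)$ and $\kappa,C>0$. For $\sqrt h\le r\le1$,
\begin{equation}\label{eq:pseudo}
f(rD)(x,y)=O(h^\infty)\text{ with all derivatives, if }
d(x,y)\ge h^{-\kappa}r/C .
\end{equation}
To see this, write $f=f_0+f_1$, with $\hat f_0$ supported in
$|t|<h^{-\kappa}/C$ and $f_1=O(h^\infty)$ in $\Sch$. Then $f_0$ contributes
nothing, since $e^{itD}$ has propagation speed one, and $f_1$ contributes
$O(h^\infty)$ by the elliptic estimate.

\subsection{Approximation of the sign function}
Let $\phi(t)=\pi t(1-t)\cot\pi t+t$ on $[0,1]$, and $\phi(t)=0$ for $t>1$. By
\cite[Lemma~5 and Thm.~6]{V}, for all $\lambda\in\RR$ and $s>0$,
\begin{equation}\label{eq:Vaaler}
\left|\sgn\lambda-\frac2\pi\int_0^\infty\phi(t/s)\frac{\sin t\lambda}t\,dt\right|
\le\frac2s\int_0^\infty(1-t/s)_+\cos t\lambda\,dt .
\end{equation}
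Given $\tau\ge\frac12T_0$, average this over $s\in(\tau-\frac14T_0,\tau)$
against a translate of a fixed smooth probability density with compact support.
We obtain
\begin{equation}\label{eq:AB}
\left|\sgn\lambda-\frac2\pi\int_0^\infty A(t)\frac{\sin t\lambda}t\,dt\right|
\le\int_0^\infty B(t)\cos t\lambda\,dt ,
\end{equation}
where $A,B$ are supported in $[0,\tau)$ and
\begin{equation}\label{eq:AB0}
A(t)=1+O(t^2),\qquad B(t)=2\tau^{-1}+O(\tau^{-2})\qquad(0\le t\le1).
\end{equation}
Every derivative of $A$ and $B$ is bounded uniformly in $\tau$. For
$t\le\tau/4$ this is clear. For $t\ge\tau/4$ use that
$\partial_t=-(s/t)\partial_s$ on functions of $t/s$, and integrate by parts
in $s$.

\section{Local trace expansion}\label{sec:local}

Fix $x$ and normal coordinates $y$ for the frame $e_j$. Trivialize $S\otimes L$
by radial parallel transport, and conjugate by $(\det g)^{1/4}$ so as to use
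Lebesgue measure. In this gauge the connection form of $L$ is linear in its
curvature. Hence, near $y=0$,
\[
D=\sum G_j(y)\partial_j+G(y)+h^{-1}H(y),
\]
with coefficients independent of $h$ satisfying
\[
G_j=c_j+O(|y|^2),\qquad G=O(|y|),\qquad H=ic(\alpha_1+\alpha_2)+O(|y|^3).
\]
Here $\alpha_1=\frac12\sum\mu_j\vartheta_j$, with
$\vartheta_j=y_{2j-1}dy_{2j}-y_{2j}dy_{2j-1}$. The real one form $\alpha_2$ has
homogeneous quadratic coefficients, and $d\alpha_2=\sum y_i\nabla_{e_i}da$. Cut
off $G_j-c_j$, $G$ and $H$ outside a small ball, keeping the operator symmetric
and uniformly elliptic. On $\RR^n$ define
\[
P_{u,b}=\sum G_j(uy)\partial_j+uG(uy)+bu^{-1}H(uy),\qquad |u|\le1,\quad 0\le b\le1 .
\]
The coefficients are smooth across $u=0$. The principal symbol is bounded in
$y$, so $P_{u,b}$ is essentially self-adjoint and has finite propagation speed.
The dilation $y\mapsto uy$ turns $uD$ into $P_{u,u^2/h}$ near $x$. Put
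$U_{u,b}(f)=\tr f(P_{u,b})(0,0)$. Below, $\|f\|_\Sch$ denotes some Schwartz
seminorm.

\begin{lem}\label{lem:smooth}
For $f\in\Sch(\RR)$, the function $U_{u,b}(f)$ is smooth in $(u,b)$, and each
derivative is $O(\|f\|_\Sch)$. It is even in $u$ if $f$ is even, and odd in $u$
if $f$ is odd. For every $N$ and $0<u\le\sqrt h\le1$,
\begin{equation}\label{eq:compare}
u^n\M_x(f(u\lambda))=U_{u,u^2/h}(f)+O(u^N\|f\|_\Sch).
\end{equation}
\end{lem}

\begin{proof}
Let $P=P_{u,b}$. The commutator $[P,\langle y\rangle^M]$ is a multiplication
operator of size $O(\langle y\rangle^{M-1})$. By induction and duality,
$(P-z)^{-1}$ is bounded on $\langle y\rangle^ML^2$ for every integer $M$. The
potential grows at most linearly, so by ellipticity the resolvent maps
$\langle y\rangle^MH^s$ to $\langle y\rangle^{M+s+1}H^{s+1}$ for
$s=0,1,\dots$. All bounds are polynomial in $|z|$ and
$|\operatorname{Im}z|^{-1}$.

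The parameter derivatives of $P$ are first order operators with polynomially
bounded coefficients. So the parameter derivatives of the resolvent have the
same mapping property, with a larger loss of weight. In particular
$\mathcal E\psi=((P+i)^{-n}\psi)(0)$ is a smooth family of bounded maps on each
$\langle y\rangle^ML^2$. We have
$f(P)(0,0)=\mathcal E\tilde f(P)\mathcal E^*$ with $\tilde f=(1+\lambda^2)^nf$,
and the Helffer--Sj\"ostrand formula for $\tilde f(P)$ gives the first claim.
The second holds because $y\mapsto-y$ conjugates $P_{-u,b}$ to $-P_{u,b}$.

By finite propagation speed, \eqref{eq:compare} is exact when $\hat f$ is
supported in $|t|\le1/(Cu)$. Applying this to the translates of one
non-negative function with narrow Fourier support shows that the positive
measures on the left are uniformly tempered. A general $f$ differs by $O(u^N)$
in $\Sch$ from one with the stated Fourier support. This proves
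\eqref{eq:compare}.
\end{proof}

Write $U_0=U_{0,1}$ and $U_1=\partial_uU_{u,1}|_{u=0}$. Taking $u=\sqrt h$
gives
\begin{equation}\label{eq:expansion}
h^m\M_x\bigl(f(\sqrt h\lambda)\bigr)=
\begin{cases}
h^{-1/2}\left[U_0(f)+O(h\|f\|_\Sch)\right],&f\text{ even},\\
U_1(f)+O(h\|f\|_\Sch),&f\text{ odd}.
\end{cases}
\end{equation}
Let $\La(s)=\coth s-1/s$, so that $\La(0)=0$ and $\La(\infty)=1$.

\begin{lem}\label{lem:coeff}
For $t>0$,
\begin{equation}\label{eq:U1}
U_1(\lambda e^{-t\lambda^2})=-\tfrac12\rho\sqrt{\pi t}\,\sum_j\beta_j\La'(\mu_jt).
\end{equation}
On the interval $\lambda^2<2\min\mu_j$, the distribution $U_0$ equals $\rho$
and $U_1$ is a multiple of $\lambda$.
\end{lem}

\begin{proof}
Put $z_j=y_{2j-1}+iy_{2j}$ and $\xi=i\partial_0$. Then
$P:=P_{0,1}=\gamma\xi+\sum Q_j$, where $Q_j$ is the Dirac operator of the
$z_j$-plane with constant field $\mu_j$. Mehler's formula \cite[\S4.2]{BGV}
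reads
\[
K_t(y):=e^{-tP^2}(y,0)=\frac{e^{-y_0^2/4t}}{\sqrt{4\pi t}}
\prod_j\frac{\mu_je^{t\mu_j\sigma_j}}{4\pi\sinh\mu_jt}\,
e^{-\frac14\mu_j|z_j|^2\coth\mu_jt}.
\]
The first variation of $P_{u,1}$ is $W=ic(\alpha_2)$, which vanishes at $y=0$.
With $s'=t-s$, Duhamel's formula gives
\begin{equation}\label{eq:Duhamel}
U_1(\lambda e^{-t\lambda^2})
=-\int_0^t\!ds\int\tr\left[(PK_{s'})^*(PW+WP)K_s\right]dy .
\end{equation}

Regard both sides of \eqref{eq:U1} as real linear functions of $\alpha_2$. Both
are invariant under rotation of each $z_j$, so we may average $\alpha_2$ over
these rotations. Both vanish on exact forms, by gauge invariance. Modulo exact
forms, the invariant forms are spanned by $y_0\vartheta_j$ and $|z_j|^2dy_0$.
It suffices to check these.

For $y_0\vartheta_j$ all the $\beta_i$ vanish. Choose a spinor basis in which
$c_1,c_3,\dots$ are real and $c_0,c_2,\dots$ are imaginary. Complex
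conjugation, combined with reversing the signs of $y_0,y_2,\dots,y_{2m}$, fixes
$P$ and sends $W$ to $-W$. So the left side vanishes too.

Now take $\alpha_2=-|z_1|^2dy_0$, for which $\beta_1=-4$ and the other
$\beta_j$ vanish. Then $W=\gamma|z_1|^2$, and
\begin{gather*}
PW+WP=2|z_1|^2\xi+c(d|z_1|^2)\gamma,\\
(Q_1K_{s'})^*c(d|z_1|^2)=-\mu_1|z_1|^2K_{s'}(\coth\mu_1s'-\sigma_1).
\end{gather*}
By parity, the first summand of $PW+WP$ pairs in \eqref{eq:Duhamel} only with
$\gamma\xi K_{s'}$, and the second only with $Q_1K_{s'}$. The Gaussian
integrals needed are
\[
\int|z_1|^2K_{s'}K_s\,dy=v_sK_t(0),\qquad
\int|z_1|^2(\xi K_{s'})^*\xi K_s\,dy=\frac{v_s}{2t}K_t(0),
\]
where $v_s=4\sinh(\mu_1s)\sinh(\mu_1s')/(\mu_1\sinh\mu_1t)$. Also
$\tr\gamma K_t(0)=\rho\sqrt{\pi/t}$, and inserting $\sigma_1$ multiplies this
trace by $\coth\mu_1t$. Thus \eqref{eq:Duhamel} equals
\begin{align*}
&-\rho\sqrt{\pi/t}\int_0^tv_s\left[\frac1t-\mu_1(\coth\mu_1s'-\coth\mu_1t)\right]ds\\
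&\qquad=-\rho\sqrt{\pi/t}\;\frac2{\mu_1}\left[\left(\coth\mu_1t-\frac1{\mu_1t}\right)
-\left(\coth\mu_1t-\frac{\mu_1t}{\sinh^2\mu_1t}\right)\right]\\
&\qquad=2\rho\sqrt{\pi t}\,\La'(\mu_1t).
\end{align*}
This proves \eqref{eq:U1}.

Mehler's formula also gives
$U_0(e^{-t\lambda^2})=\rho\sqrt{\pi/t}\prod\coth\mu_jt$. This and \eqref{eq:U1}
determine the even distribution $U_0$ and the odd distribution $U_1$, since
differentiating in $t$ gives their Hermite coefficients. Expand
\[
\coth s=1+2\sum_{l\ge1}e^{-2ls},\qquad \La'(s)=s^{-2}-4\sum_{l\ge1}le^{-2ls}.
\]
The leading terms come from the constant $\rho$ and from a multiple of
$\lambda$. The remaining terms are multiples of $t^{-1/2}e^{-qt}$ and
$t^{1/2}e^{-qt}$ with $q\ge2\min\mu_j$. These come from multiples of
$p_q=|\lambda|(\lambda^2-q)_+^{-1/2}$ and
$\lambda^{-1}\partial_\lambda(\lambda^{-1}p_q)$ respectively. Both are
supported in $\lambda^2\ge q$, and the resulting series converge in $\Sch'$.
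\end{proof}

\begin{lem}\label{lem:small}
One has
\[
h^m\int_0^h\M_x(\lambda e^{-t\lambda^2})\frac{dt}{\sqrt{\pi t}}
=-\frac\rho2\sum_j\frac{\beta_j}{\mu_j}\La(\mu_j)+O(h).
\]
\end{lem}

\begin{proof}
Let $F(u,b)=U_{u,b}(\lambda e^{-\lambda^2})$. By \eqref{eq:compare}, the
integral equals
\[
\frac2{\sqrt\pi}\int_0^{\sqrt h}u^{-n-1}F(u,u^2/h)\,du+O(h^\infty).
\]
As $F$ is smooth and odd in $u$, we can write $F=uF_1(b)+u^3F_3(u,b)$. Formula
\eqref{eq:U1}, with $da$ replaced by $b\,da$, gives
$F_1(b)=-\frac12\sqrt\pi\rho\,b^{m+1}\sum\beta_j\La'(b\mu_j)$. This yields the
main term.

By \eqref{eq:BF}, $F(u,ku^2)=O(u^{n+2})$ for every fixed $k\ge1$. So the Taylor
series of $F$ at the origin contains only monomials $u^ib^j$ with
$i+2j\ge n+2$. Hence $F_3=O((u^2+b)^m)$, which is $O(b^m)$ when $b=u^2/h$. Its
contribution to the integral is $O(h^{-m}\int_0^{\sqrt h}u\,du)=O(h^{1-m})$.
\end{proof}

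\section{Eta remainder asymptotics}\label{sec:eta}

In this section $h$ is small.

\subsection{Propagation along the Reeb flow}

\begin{lem}\label{lem:polar}
There is a $\lambda_0>0$ such that every $\psi$ in the spectral subspace
$\mathcal H=\{|D|\le\lambda_0h^{-1/2}\}$ satisfies
\[
h^{-1/2}\|\Pi^\perp\psi\|+\|\Pi^\perp\nabla\psi\|+h^{1/2}\|\nabla\psi\|\le C\|\psi\| .
\]
\end{lem}

\begin{proof}
The Lichnerowicz formula says that $D^2-\nabla^*\nabla-h^{-1}\Omega$ is an
endomorphism independent of $h$. This bounds the third term.

Put $N(v)^2=\|\nabla v\|^2+h^{-1}\|v\|^2$. Let $J=\J|\J|^{-1}$ on $R^\perp$ and
$JR=0$. It is skew and of norm one, so
$|\sum J_{ij}\langle\nabla_jv,\nabla_iv\rangle|\le|\nabla v|^2$. Integrate the
sum by parts. The curvature of $\nabla$ is $ih^{-1}da+O(1)$ and
$\sum J_{ij}(da)_{ij}=2\mu$, so we get
\[
h^{-1}\int\mu|v|^2\le\|\nabla v\|^2+C\sqrt h\,N(v)^2 .
\]
On the range of $\Pi^\perp$ we have $\Omega\ge-(1-\epsilon)\mu$ for a fixed
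$\epsilon\in(0,1)$. The Lichnerowicz formula therefore gives
$N(v)^2\le C\|Dv\|^2$ whenever $v=\Pi^\perp v$.

Take $v=\Pi^\perp\psi$. Since $\Pi$ commutes with $\Omega$, the commutator
$[D^2,\Pi^\perp]$ is of first order in $\nabla$, with coefficients independent
of $h$. Thus
\begin{align*}
\|Dv\|^2&=\langle\Pi^\perp D^2\psi,v\rangle-\langle\psi,[D^2,\Pi^\perp]v\rangle\\
&\le\left(hN(\Pi^\perp D^2\psi)+C\|\psi\|\right)N(v).
\end{align*}
Let $\Theta$ be the maximum of $N(\Pi^\perp\psi)$ on the unit sphere of the
finite dimensional space $\mathcal H$. The operator $hD^2$ preserves
$\mathcal H$ and has norm at most $\lambda_0^2$ there. Hence
$\Theta\le C\lambda_0^2\Theta+C$, and $\Theta\le2C$ if $\lambda_0$ is small.
Finally, $\Pi^\perp\nabla\psi=\nabla\Pi^\perp\psi+O(|\psi|)$.
\end{proof}

Decrease $\lambda_0$ so that $\lambda_0^2<2\mu_j$ everywhere. Fix an even
$\zeta\in C_c^\infty((-\lambda_0,\lambda_0);[0,1])$ equal to $1$ near $0$.

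\begin{prop}\label{prop:prop}
Fix $\kappa>0$. Suppose that $r\ge\sqrt h$, that $0\le ht\le2r^2$, and that
\[
d(\Phi_tx,x)\ge h^{-\kappa}\left(rM_1(t)+r^2M_2(t)\right).
\]
Then $\M_x\left(\zeta(r\lambda)e^{-it\lambda}\right)=O(h^\infty)$, uniformly in
$x,r,t$.
\end{prop}

\begin{proof}
The hypotheses force $r=O(h^\kappa)$ and $t=O(h^{-1})$. For a unit vector $v$
in the fibre at $x$, let $\psi_s=e^{-isD}\zeta(rD)(\delta_xv)$. By
\eqref{eq:crude}, $\|\psi_s\|=O(h^{-C})$. We must show that
$\psi_t(x)=O(h^\infty)$.

\emph{Step 1: localization.} Choose $\chi\in C_c^\infty(-\lambda_0,\lambda_0)$
equal to $1$ on the support of $\zeta$, so that $\psi_s=\chi(rD)\psi_s$.
Suppose that $K'\subset X$ contains the $(h^{-\kappa}r/C)$-neighborhood of $K$.
Apply Lemma~\ref{lem:polar} to $\chi(rD)1_{K'}\psi_s$, and \eqref{eq:pseudo} to
$\chi(rD)1_{X\setminus K'}\psi_s$. Writing $\|\cdot\|_K$ for the $L^2(K)$ norm,
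we get
\begin{multline}\label{eq:localized}
h^{-1/2}\|\Pi^\perp\psi_s\|_K+\|\Pi^\perp\nabla\psi_s\|_K
+h^{1/2}\|\nabla\psi_s\|_K+r\|D\psi_s\|_K\\
\le C\|\psi_s\|_{K'}+O(h^\infty).
\end{multline}

\emph{Step 2: cutoffs.} Fix $N$ and put $\Delta=d(\Phi_tx,x)/(2N+3)$. Let
$w^0=1$. For $1\le j\le N$ choose $w^j:X\to[0,1]$ equal to $0$ on
$B(x,2j\Delta)$ and to $1$ outside $B(x,(2j+1)\Delta)$, with first and second
derivatives $O(\Delta^{-1})$ and $O(\Delta^{-2})$. For $0\le s\le t$ set
$w^j_s=w^j\circ\Phi_s$. The hypothesis gives
\begin{equation}\label{eq:dw}
|dw_s^j|\le Ch^\kappa r^{-1},\qquad|\nabla dw^j_s|\le Ch^\kappa r^{-2}.
\end{equation}
Moreover $w^j_s=1$ within distance $\Delta/M_1(t)\ge h^{-\kappa}r/(2N+3)$ of
the support of $w_s^{j+1}$. So \eqref{eq:localized} applies with
$K=\operatorname{supp}w^{j+1}_s$ and $K'=\{w^j_s=1\}$. We claim that
\begin{equation}\label{eq:step}
I_{j+1}\le Ch^\kappa I_j+O(h^\infty),\qquad\text{where }
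I_j=\sup_{0\le s\le t}\int w^j_s|\psi_s|^2 .
\end{equation}

\emph{Step 3: the commutator.} Write $w=w_s^{j+1}$, so that $\partial_sw=Rw$.
Let $Y\perp R$ be the vector field with $\J Y=\operatorname{grad}w-(Rw)R$. Then
\[
\partial_sw+i[D,w]=(Rw)(1-\gamma)+ic(\J Y).
\]
The curvature of $\nabla$ gives
\[
[D,\nabla_Y]=ih^{-1}c(\J Y)+\sum_lc_l\nabla_{\nabla_{e_l}Y}+O(|Y|).
\]
So the term $ic(\J Y)$ cancels if we replace $w$ by $W=w+ih\nabla_Y$:
\begin{equation}\label{eq:comm}
\partial_sW+i[D,W]=(Rw)(1-\gamma)-h\sum_l\tilde c_l\nabla_{\nabla_{e_l}Y}
+ih\nabla_Z+O(h|dw|).
\end{equation}
Here $\tilde c_0=c_0-i$, $\tilde c_l=c_l$ for $l\ge1$, and
$Z=\partial_sY-\nabla_RY$. The field $Y$ is the image of $dw$ under a fixed
smooth bundle map. So is $Z$, because $(\partial_s-\nabla_R)dw=dw\circ\nabla R$.
By \eqref{eq:dw}, both fields are $O(h^\kappa r^{-1})$ and their derivatives
are $O(h^\kappa r^{-2})$.

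We pair \eqref{eq:comm} with $\psi=\psi_s$. By \eqref{eq:Pi},
$\Pi\tilde c_l\Pi=0$, and the first two terms contribute at most
\[
C\int_K|dw||\Pi^\perp\psi|^2
+Ch\int_K|\nabla Y|\left(|\Pi^\perp\nabla\psi||\psi|+|\nabla\psi||\Pi^\perp\psi|\right).
\]
Since $Dc(Z)+c(Z)D=-2\nabla_Z+O(|\nabla Z|)$, the third contributes at most
\[
Ch\int_K\left(|Z||D\psi||\psi|+|\nabla Z||\psi|^2\right).
\]
Now \eqref{eq:localized} gives
\begin{align*}
\left|\partial_s\langle W\psi_s,\psi_s\rangle\right|
&\le Ch^{1+\kappa}r^{-2}I_j+O(h^\infty),\\
\left|\langle(W-w)\psi_s,\psi_s\rangle\right|
&\le Ch^{1/2+\kappa}r^{-1}I_j+O(h^\infty).
\end{align*}
At $s=0$ we have $\int w|\psi_0|^2=O(h^\infty)$, by \eqref{eq:pseudo}. As
$ht\le2r^2$ and $\sqrt h\le r$, integrating in $s$ proves \eqref{eq:step}.

\emph{Step 4: conclusion.} Iterating \eqref{eq:step} gives
$I_N=O(h^{\kappa N-C})$, with $C$ independent of $N$. By the choice of
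$\Delta$, $w^N_t=1$ on $B(x,\Delta/M_1(t))$. Apply \eqref{eq:crude} and
\eqref{eq:pseudo} to $\psi_t(x)=(\chi(rD)\psi_t)(x)$. This gives
$\psi_t(x)=O(h^{-C}I_N^{1/2})+O(h^\infty)$, and $N$ is arbitrary.
\end{proof}

\subsection{Tauberian argument}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
Decreasing $\kappa$ increases $\tau_h$. So it suffices to treat small $\kappa$
and to obtain the error $h^{1-C\kappa}$, with $C$ independent of $\kappa$. Fix
$x$ and let $\tau=\tau_h(x)$. Since $X$ is compact, $\tau=O(h^{2\kappa-1})$. We
integrate \eqref{eq:AB} against the finite positive measure
\[
\M=h^m\zeta(\sqrt h\lambda)\M_x ,
\]
and split the $t$-integrals at $t_h=h^{1/2-2\kappa}$.

\emph{Times $t\ge t_h$ contribute $O(h^\infty)$.} For $t_h\le t<\tau$ we have
$d(\Phi_tx,x)\ge h^{-\kappa}\varepsilon_h(t)$. For $t\ge\frac12T_0$ this is the
definition of $\tau$. For $t\le\frac12T_0$ it follows from
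$d(\Phi_tx,x)\ge t/C$.

Let $\Gamma(t)$ be $A(t)/t$ or $B(t)$. In
$\int_{t_h}^\infty\Gamma(t)\M(e^{-it\lambda})\,dt$ insert a partition of unity
$\sum_{l\ge0}\theta(t-l)$, with $\theta\in C_c^\infty(-1,1)$. Only $O(h^{-1})$
terms occur. The term $l=0$ is $O(h^\infty)$ by Proposition~\ref{prop:prop}
with $r=\sqrt h$. For $l\ge1$ put $r=\sqrt{hl}=O(h^\kappa)$. The function
$\int\Gamma(t)\theta(t-l)e^{-it\lambda}dt$ decays rapidly in $\lambda$,
uniformly in $l$ and $\tau$. By \eqref{eq:crude} we may therefore replace
$\zeta(\sqrt h\lambda)$ by $\zeta(r\lambda)$, with error $O(h^\infty)$. On the
support of $\theta(t-l)$ we have $\frac12ht\le r^2\le h(1+t)$, so
Proposition~\ref{prop:prop} applies again.

\emph{Times $t\le t_h$.} Put $t=\sqrt hs$, and apply \eqref{eq:expansion} to
$\zeta(\lambda)\cos s\lambda$ and $\zeta(\lambda)s^{-1}\sin s\lambda$. Their
seminorms grow polynomially in $s\le h^{-2\kappa}$, so the errors integrate to
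$O(h^{1-C\kappa})$. By Lemma~\ref{lem:coeff}, $U_0=\rho$ and $U_1$ is smooth on
the support of $\zeta$, so the main terms decay rapidly in $s$. Fourier
inversion and \eqref{eq:AB0} give
\begin{align*}
\int_0^{t_h}B(t)\M(\cos t\lambda)\,dt
&=2\pi\rho\,\tau^{-1}+O(\tau^{-2}+h^{1-C\kappa}),\\
\frac2\pi\int_0^{t_h}A(t)\M(\sin t\lambda)\frac{dt}t
&=U_1(\zeta\sgn)+O(h^{1-C\kappa}).
\end{align*}
Hence
\begin{equation}\label{eq:taub}
\left|\M(\sgn)-U_1(\zeta\sgn)\right|\le2\pi\rho\,\tau^{-1}+O(\tau^{-2}+h^{1-C\kappa}).
\end{equation}

\emph{The eta integral.} Let
$E(\lambda)=\int_1^\infty\lambda e^{-t\lambda^2}(\pi t)^{-1/2}dt
=\sgn\lambda-\operatorname{erf}\lambda$. The part $t\ge h$ of the integral for
$h^m\eta_x$ is $h^m\M_x(E(\sqrt h\lambda))$. The function $E-\zeta\sgn$ is odd
and Schwartz, so \eqref{eq:expansion} applies to it. Up to the right side of
\eqref{eq:taub}, this part therefore equals
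\[
U_1(E)=-\frac\rho2\sum_j\frac{\beta_j}{\mu_j}\left(1-\La(\mu_j)\right),
\]
where we used \eqref{eq:U1} and the smoothness of $U_1$ near $0$. Adding
Lemma~\ref{lem:small} gives
\[
\Bigl|h^m\eta_x+\frac\rho2\sum_j\frac{\beta_j}{\mu_j}\Bigr|
\le\frac{2\pi\rho}{\tau_h(x)}+O\left(\tau_h(x)^{-2}+h^{1-C\kappa}\right).
\]
Integrate over $X$, using \eqref{eq:beta} and \eqref{eq:rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Passing to the metric $g/|R|^2$ preserves $\Rem(h)$ and the Ehrenfest time. It
changes distances by a bounded factor, which only alters $c$. So we may apply
Theorem~\ref{thm:return}. Differentiating the linearized flow and using
variation of constants gives
\[
\|\nabla d\Phi_t\|_\infty\le C\int_0^t\|d\Phi_{t-s}\|_\infty\|d\Phi_s\|_\infty^2\,ds .
\]
Thus $M_1(t)\le Ce^{\Lambda t}$, with $\Lambda\ge0$, implies
$M_2(t)\le Cte^{2\Lambda t}$. For $t\le T$ we then have
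\[
\varepsilon_h(t)\le C\sqrt{h(1+T)}\,e^{\Lambda T}+Ch(1+T)^2e^{2\Lambda T}.
\]
In case (i) take $\Lambda=\Lambda_{\max}+\ell/2$. In case (ii) take $\Lambda=0$
and $T\le h^{-\delta'}$. In both cases, for $\kappa$ small enough, the right
side is $O(h^{\delta+2\kappa})$ and $h^{1-\kappa}=O(T^{-2})$. So $\tau_h\ge T$
outside $S_{T,\varepsilon}$, while $\tau_h\ge\frac12T_0$ everywhere.
Theorem~\ref{thm:return} now gives \eqref{eq:main}. For $T>h^{-\delta'}$ in
case (ii), use the estimate at time $h^{-\delta'}$ and the monotonicity of
$S_{T,\varepsilon}$ in $T$.
\end{proof}

\section{Examples of recurrence}\label{sec:ex}

\subsection{Elliptic flows}
These examples justify the two corrections and are not needed for the theorems.
On $S^{2m+1}\subset\mathbb C^{m+1}$ take
\[
a=\frac{\sum_{j=0}^m(x_jdy_j-y_jdx_j)}{\sum_{j=0}^m a_j|z_j|^2},\qquad a_j>0,
\]
so that $\Phi_tz=(e^{ia_jt}z_j)_j$ and the Ehrenfest time is infinite. Let $L$
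be trivial. Use the metric for which $R^\flat=a$ and $g=da(\cdot,i\,\cdot)$ on
$\ker a$. It has $\mu_j=1$, so it is strongly suitable. The trace
\eqref{eq:beta} equals $-m$, so $\eta_0\ne0$.

\begin{prop}\label{prop:sharp}
Let $m=1$, $a_0=1$, and let $a_1$ be a Liouville number. Put
$\varepsilon=h^{1/4}$. There are sequences $h\to0$ and $T\asymp h^{-1/8}$ with
\[
\vol S^e_{T,\varepsilon}=O(T^{-2}),\qquad|\Rem(h)|\ge(V-o(1))T^{-1}.
\]
\end{prop}

The conclusion persists when $g$ is multiplied by a large constant. It
therefore rules out the coefficient $\det|\J|/(4\pi)^{n/2}$.

\begin{proof}
Let $\psi$ be a unit section of the range of $\Pi$. The function
$\operatorname{Im}\langle D_{A_0}\psi,\psi\rangle$ is a multiple of
$\operatorname{div}R=0$. As $\alpha$ ranges over real covectors,
$ic(\alpha)\psi$ fills the real orthogonal complement of $i\psi$. So we can
choose $A_0$ with $D_{A_0}\psi=0$; this is the canonical connection of
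\cite{Ta}. Now $c_0\psi=i\psi$ and $c_2\psi=-ic_1\psi$. Hence, with $k=1/h$,
\[
D(\bar z_0^p\bar z_1^q\psi)=(p+qa_1-k)\,\bar z_0^p\bar z_1^q\psi,\qquad p,q\ge0 .
\]

Take large coprime $P,Q$ with $|a_1-P/Q|\le Q^{-20}$, and let $k$ run through
the interval $|k-Q^8|\le Q^{-2}$. The pairs $(p,q)=(Q^8-Pj,Qj)$ give at least
$Q^8/P$ eigenvalues that cross zero. Every crossing is downward, because
$\partial_kD=-\gamma$ is negative on $\ker D$ by Lemma~\ref{lem:polar}. Each
crossing lowers $\eta(D)$ by $2$, and between crossings $\partial_k\eta=O(k)$
by the variation formula \cite[III]{APS}. So $|\Rem(h)|\ge(1-o(1))/P$ at one
end of the interval. Take $T=2\pi Q-1$. Since $V=2\pi/a_1$, we have
$V/T\sim1/P$.

For $\frac12T_0\le t\le T$, coprimality gives
$\max_j|e^{ia_jt}-1|\ge1/(CQ)$. Thus
$\min_j|z_j|=O(\varepsilon Q)=O(Q^{-1})$ on $S^e_{T,\varepsilon}$, and this set
has volume $O(Q^{-2})$.
\end{proof}

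\begin{prop}\label{prop:floor}
Let $m\ge5$ and $\varepsilon=h^{9/20}$. For almost every
$(a_j)\in[1,2]^{m+1}$ there is an $A_0$ for which the estimate
$\Rem(h)=O(T^{-1}+\vol S^e_{T,\varepsilon})$ does not hold uniformly in
$T\ge1$.
\end{prop}

\begin{proof}
If $z\in S^e_{T,\varepsilon}$, then some $t\in\varepsilon\mathbb Z\cap[1,T]$
satisfies $|z_j||e^{ia_jt}-1|\le C\varepsilon$ for all $j$. For fixed $z$ and
$t$, the set of such $(a_j)$ has measure at most $\prod_j(C\varepsilon/|z_j|)$,
which is integrable in $z$. So the mean of $\vol S^e_{T,\varepsilon}$ over
$(a_j)$ is $O(T\varepsilon^m)$. For $T=h^{-9/8}$ this is $O(h^{9/8})$. Hence,
for almost every $(a_j)$, we have $T^{-1}+\vol S^e_{T,\varepsilon}=o(h)$ along
the sequence $k=1/h=2^l$.

The pairs $(A_0+ia,k)$ and $(A_0,k+1)$ define the same operator $D$. If the
estimate held for both connections, then
$\eta_0k^m=\eta_0(k+1)^m+o(k^{m-1})$. This contradicts $\eta_0\ne0$.
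\end{proof}

\subsection{Proof of the corollary}
For (a), apply Theorem~\ref{thm:main} with $\delta=0$ and $T$ fixed. Let
$h\to0$, then $\varepsilon\to0$, then $T\to\infty$. For (b), take
$\varepsilon=h^{1/4}$ and let $T$ be a small multiple of $|\ln h|$.

For (c), normalize $|R|=1$. The set $\{\tau_h\le s\}$ lies in
$S_{s,Ch^{1/2-\kappa}\sqrt s}$, so its volume is $O(h^{1-2\kappa}s^{2\nu-1})$.
Summing over dyadic $s\le T$ gives
\[
\int_X\tau_h^{-1}\,dx=O\left(T^{-1}+h^{1-2\kappa}T^{2\nu-2}\right).
\]
Take $T=h^{-1/(2\nu-1)}$ and apply Theorem~\ref{thm:return}. \qed

\end{document}
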